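\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cR}{\mathcal R}
\newcommand{\spn}{\operatorname{span}}
\title{Newton interpolation, Jones slopes and monic recursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The colored Jones polynomials of a knot are the values of a Newton series
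whose coefficients are Laurent polynomials. We invert this series and compare
its coefficients at $q=0$, at $q=\infty$ and at roots of unity. For every knot
with nontrivial Alexander polynomial, the extreme Jones slopes satisfy
$\max\{s_+,2\}+\max\{-s_-,2\}\ge8$. The trefoil and the figure-eight knot
attain this bound, and their colored Jones polynomials are determined by their
degrees. Equality in the bound forces the Conway polynomial to be a product of
cyclotomic polynomials. The classical limit of the Newton transform obstructs
monic recursions for the coefficients. With it we answer a question of
Garoufalidis and L\^e in the negative, by a hyperbolic knot. We also disprove
Garoufalidis's conjecture that the unreduced colored Jones polynomial always
satisfies a bimonic recursion.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The colored Jones polynomials of a knot satisfy a linear $q$-difference
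equation \cite{GL05}, and several problems about them concern the shape of its
Newton polygon. The finite slopes of the polygon govern the growth of the
degree. The vertical sides decide whether the equation can be solved without
division. State sums bound the degree from above, but their terms may cancel,
so they give no lower bound for a general knot. This paper approaches both
kinds of problem through Newton interpolation in the color. The starting point
is an idea of Fang \cite{Fang}: an explicit inversion formula transfers
quadratic growth from the colored invariants to their Newton coefficients, with
a fixed shift in the exponent.

We prove four results. The Jones slopes of a knot with nontrivial Alexander
polynomial obey a sharp lower bound (Theorem~A), whose extremal case is rigid
(Theorem~B). The bimonic recursion conjectured by Garoufalidis does not exist
in general (Theorem~C). Finally, the Newton coefficients need not satisfy a
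monic recursion (Theorem~D). The last two theorems together answer a question
of Garoufalidis and L\^e.

\subsection{Newton interpolation in the color}

Let $J_n=J_{K,n}(q)\in\Z[q^{\pm1}]$ be the colored Jones polynomial of a
zero-framed knot $K\subset S^3$ in the $n$-dimensional representation,
normalized to be one for the unknot. Put
\[
 X_n=q^n+q^{-n},\qquad B_k(X)=\prod_{j=1}^k(X-X_j).
\]
The Newton coefficients $C_k=C_{K,k}(q)$ are defined by
\begin{equation}\label{eq:newton}
 J_n=\sum_{k=0}^{n-1}C_kB_k(X_n),\qquad n\ge1 .
\end{equation}
Habiro proved that $C_k\in\Z[q^{\pm1}]$ \cite{Habiro}. The sequence $(C_k)$ is
also called the cyclotomic function of $K$. It is $C_k=1$ for the figure-eight
knot and $C_k=(-1)^kq^{k(k+3)/2}$ for the right-handed trefoil. We say that the
expansion \emph{terminates} if $C_k=0$ for all large $k$.

We write the Alexander polynomial as
\[
 \Delta_K(x)=D_K(x+x^{-1}-2),\qquad D_K\in\Z[z],\quad D_K(0)=1 ,
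\]
so that $D_K(w^2)$ is the Conway polynomial.

\subsection{A gap for the Jones slopes}

Let $d_+$ and $d_-$ denote the highest and lowest exponents of a Laurent
polynomial. The Jones slopes of $K$ are the cluster points of
$4d_\pm(J_n)/n^2$ \cite{GSlopes}. The extreme ones are
\[
 s_+=\limsup_{n\to\infty}\frac{4d_+(J_n)}{n^2},\qquad
 s_-=\liminf_{n\to\infty}\frac{4d_-(J_n)}{n^2}.
\]
Every nontrivial knot is expected to have a nonzero Jones slope.

\begin{theoremA}
If the expansion \eqref{eq:newton} does not terminate, in particular if
$\Delta_K\ne1$, then
\begin{equation}\label{eq:gap}
 \max\{s_+,2\}+\max\{-s_-,2\}\ge8 .
\end{equation}
Hence $K$ has a Jones slope of absolute value at least $4$, and the smallest
interval containing $0$ and the Jones slopes has length at least $6$.
\end{theoremA}

The constants are optimal, since $(s_-,s_+)$ is $(-4,4)$ for the figure-eight
knot and $(0,6)$ for the right-handed trefoil. A terminating expansion makes
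$J_n$ a Laurent polynomial in $q$ and $q^n$, and then all Jones slopes vanish.
Theorem~A is therefore a dichotomy for all knots. We do not exclude a
nontrivial knot with $\Delta_K=1$ and terminating expansion, so we do not prove
that the Jones slopes detect the unknot.

If $\Delta_K\ne1$ and $K$ satisfies the Slope Conjecture of \cite{GSlopes},
then its finite boundary slopes have diameter at least $6$, because $0$ is
always a boundary slope. The bound of Culler and Shalen, for nontrivial knots
whose meridian is not a boundary slope, is $2$ \cite{CS}. An unconditional
consequence for crossing numbers is given in Corollary~\ref{cor:span}.

\begin{theoremB}
Let $K$ be a knot.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item If $\Delta_K\ne1$ and equality holds in \eqref{eq:gap}, then all roots of
$D_K$ are roots of unity.
\item Suppose that $-n(n-1)\le d_-(J_n)$ and $d_+(J_n)\le n(n-1)$ for all $n$.
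Then $K$ has the colored Jones polynomials of the figure-eight knot or of the
unknot.
\item Suppose that $n-1\le d_-(J_n)$ and $d_+(J_n)\le(n-1)(3n+2)/2$ for all
$n$. Then $K$ has the colored Jones polynomials of the right-handed trefoil.
\end{enumerate}
\end{theoremB}

The bounds in (ii) and (iii) are the degrees of the two knots themselves. Thus,
for these knots, the degrees determine every coefficient.

\subsection{Monic recursions}

Call a sequence $(h_n)$ in $\Q(q)$ \emph{monic} if, for some $d\ge1$ and all
large $n$,
\begin{equation}\label{eq:monic}
 h_{n+d}=\sum_{j=0}^{d-1}a_j(q,q^n)\,h_{n+j},\qquad
 a_j\in\Q[q^{\pm1},x^{\pm1}].
\end{equation}
Call it \emph{weakly monic} if this holds with $a_j\in\Q(q)[x^{\pm1}]$.

Garoufalidis and L\^e asked whether, for every knot, the sequences $(J_n)$ and
$(C_k)$ are $q$-integral holonomic, that is, satisfy a recursion with polynomial
coefficients and leading coefficient one \cite{GL11}. Garoufalidis later
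conjectured that $(1-q^n)J_n$ always satisfies a bimonic recursion, in which
both extreme coefficients are monomials, while $J_n$ itself satisfies no monic
recursion for a nontrivial knot \cite{GQKI,KZ}. A $q$-integral or bimonic
recursion makes a sequence monic in our sense.

Let $T_s$ be the connected sum of $s\ge1$ right-handed trefoils, and let
$\langle K\rangle_N=J_{K,N}(e^{2\pi i/N})$ be the Kashaev invariant.

\begin{theoremC}
Let $m\ge0$ be an integer.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item The sequence $(1-q^n)^mJ_{T_s,n}$ is weakly monic if and only if $m\ge s$.
\item If $K$ is an $(r,2)$-cable of $T_2$, with $r$ odd, then
$(1-q^n)^mJ_{K,n}$ is not weakly monic.
\item If $(J_{K,n})$ is weakly monic, then $\langle K\rangle_N\to1$ as
$N\to\infty$.
\end{enumerate}
\end{theoremC}

The first half of the conjecture thus fails for the granny knot $T_2$. By (ii)
it also fails for prime knots, and no higher power of $1-q^n$ repairs it. These
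examples are satellites, and we do not decide this half for hyperbolic knots.
By (iii), the second half holds whenever the Kashaev invariants do not tend to
one, for instance for every hyperbolic knot that satisfies the volume
conjecture.

For the Newton coefficients the obstruction is different, and it does occur for
hyperbolic knots.

\begin{theoremD}
The sequence $(C_{K,k})$ is not monic when $K$ is the granny knot or the
hyperbolic pretzel knot $P(-2,3,7)$.
\end{theoremD}

At $q=1$ the Newton transform becomes a rational change of the eigenvalue
variables $(x,L)$, with base points $(1,-1)$ and $(-1,1)$. If $(C_k)$ is monic,
then a nonabelian curve in the classical limit of the colored Jones recursion
can meet the lines $x=\pm1$ only at these two points
(Theorem~\ref{thm:criterion}). The $A$-polynomial curve of $P(-2,3,7)$ passes
through $(1,1)$.

\subsection{Relation to earlier work}

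Fang computes the growth of the Newton terms at a fixed real $q$ from that of
the invariants, and continues their critical generating function
meromorphically by a $q$-difference equation \cite[\S\S2.3--2.4]{Fang}. We use
both steps with the absolute value replaced by the valuations at $q=0$ and
$q=\infty$. The gap comes from having two valuations at once. Setting the
divisibility of Newton coefficients against their size is the method of Hall
and Ruzsa for congruence-preserving sequences \cite{Hall,Ruzsa}. Our
rationality argument is a function-field form of the Borel--Dwork criterion.
The inversion formula for $C_k$ is Habiro's, and it is used in \cite{GL11} to
obtain upper bounds.

To our knowledge, earlier lower bounds for Jones slopes concern families in
which the degree can be computed, such as adequate knots and cables
\cite{GSlopes,KT}. Kalfagianni showed that the degrees detect torus knots and
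the figure-eight knot among knots satisfying the Strong Slope Conjecture
\cite{KTorus,KRemarks}. Theorem~B assumes no conjecture, but it identifies the
invariants and not the knot.

Garoufalidis and Sun studied the recursion for $(C_k)$ and related its
classical limit to the $A$-polynomial by a rational map \cite{GS}. The change
of variables in Section~\ref{sec:classical} is of this kind. Koutschan and
Zhang constructed bimonic recursions for several twist and pretzel knots
\cite{KZ}. The AJ conjecture has recently been reported to fail in general
\cite{LLS}, and we use it only in a case proved by L\^e and Tran \cite{LT}.

\subsection{Organization}

Section~\ref{sec:places} describes the Newton coefficients at zero, at infinity
and at roots of unity. Section~\ref{sec:gap} proves Theorems~A and~B.
Section~\ref{sec:monic} treats recursions for the colored invariants, and
Section~\ref{sec:classical} treats recursions for their Newton coefficients.

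\section{The Newton coefficients at zero, infinity and roots of unity}
\label{sec:places}

This section bounds the degrees of $C_k$ in terms of the degrees of the colored
invariants. It then records what is known about the values of $C_k$ at roots of
unity.

\subsection{Degrees from the node values}

Extend $d_\pm$ to $\Q(q)$ by $d_\pm(a/b)=d_\pm(a)-d_\pm(b)$, with
$d_\pm(0)=\mp\infty$.

\begin{lemma}\label{lem:degrees}
For every $k\ge0$,
\begin{align}
 d_+(C_k)&\le\max_{1\le r\le k+1}\Big\{d_+(J_r)-\frac{r(r-3)}2\Big\}
            -\frac{(k+1)(k+2)}2,\label{eq:upper}\\
 d_-(C_k)&\ge\min_{1\le r\le k+1}\Big\{d_-(J_r)+\frac{r(r-3)}2\Big\}
            +\frac{(k+1)(k+2)}2.\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
The polynomial $\sum_{i\le k}C_iB_i(X)$ takes the value $J_r$ at $X_r$ for
$1\le r\le k+1$, and its coefficient of $X^k$ is $C_k$. Lagrange's formula gives
\[
 C_k=\sum_{r=1}^{k+1}\frac{J_r}{W_{k,r}},\qquad
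 W_{k,r}=\prod_{\substack{1\le j\le k+1\\ j\ne r}}(X_r-X_j).
\]
Since $d_+(X_r-X_j)=\max\{r,j\}$,
\[
 d_+(W_{k,r})=r(r-1)+\sum_{j=r+1}^{k+1}j=\frac{(k+1)(k+2)}2+\frac{r(r-3)}2 .
\]
This proves \eqref{eq:upper}. The product $W_{k,r}$ is invariant under
$q\mapsto q^{-1}$, so $d_-(W_{k,r})=-d_+(W_{k,r})$. This proves
\eqref{eq:lower}.
\end{proof}

\subsection{Values at roots of unity}

Let $\zeta$ be a root of unity of order $p$, and put $X=x+x^{-1}$. At $q=\zeta$,
\begin{equation}\label{eq:period}
 B_p=Z:=x^p+x^{-p}-2,\qquad B_{k+p}=ZB_k .
\end{equation}

\begin{lemma}\label{lem:periodic}
For $n\ge1$, the value $J_n(\zeta)$ depends only on $\zeta^n+\zeta^{-n}$. In
particular $J_n(1)=1$.
\end{lemma}

\begin{proof}
At $q=\zeta$, the factor $B_k(X_n)$ vanishes for $k\ge n$ and, by
\eqref{eq:period}, for $k\ge p$. Hence the sum \eqref{eq:newton} may be taken
over $0\le k<p$, a range that does not depend on $n$. For $p=1$ only the term
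$C_0=1$ remains.
\end{proof}

We use two published theorems. The Melvin--Morton--Rozansky theorem \cite{BG}
says that the terms $n^jh^j$ in the expansion of $J_n(e^h)$ add up to
$1/\Delta_K(e^{nh})$. By \eqref{eq:newton} these terms add up to
$\sum_kC_k(1)(e^{nh}+e^{-nh}-2)^k$, so
\begin{equation}\label{eq:MMR}
 \sum_{k\ge0}C_k(1)z^k=\frac1{D_K(z)} .
\end{equation}
Next, at $q=\zeta$ the series $\sum_kC_kB_k(X)$ converges $Z$-adically.
Willetts's theorem \cite{Willetts} (see also \cite{BH}) says that its product
with $\Delta_K(x^p)$ is a Laurent polynomial in $x$, namely the
Akutsu--Deguchi--Ohtsuki invariant.

\begin{proposition}\label{prop:roots}
For $0\le i<p$, the series $D_K(Z)\sum_{j\ge0}C_{i+jp}(\zeta)Z^j$ is a
polynomial in $Z$.
\end{proposition}

\begin{proof}
The Laurent polynomial in Willetts's theorem is invariant under
$x\mapsto x^{-1}$, so it lies in $\C[X]$. The polynomials $B_0,\dots,B_{p-1}$
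form a basis of $\C[X]$ over $\C[Z]$, and of its $Z$-adic completion over
$\C[[Z]]$. Since $\Delta_K(x^p)=D_K(Z)$, formula \eqref{eq:period} shows that
the stated series is the coordinate of $B_i$.
\end{proof}

\section{The gap and its extremal case}\label{sec:gap}

A nonzero Laurent polynomial has $d_+\ge d_-$. Theorem~A is this inequality for
$C_k$, read through Lemma~\ref{lem:degrees}. In the extremal case the
coefficients have linear span, and their generating function turns out to be
rational.

\subsection{The inequality}

For large $n$, the degrees $d_\pm(J_n)$ are quadratic quasi-polynomials with
rational coefficients \cite{GDegree}. Hence $s_\pm\in\Q$, and
\[
 d_+(J_n)\le\tfrac14s_+n^2+O(n),\qquad d_-(J_n)\ge\tfrac14s_-n^2-O(n).
\]
Put $\sigma_+=\max\{s_+,2\}$ and $\sigma_-=\max\{-s_-,2\}$.

\begin{proof}[Proof of Theorem A]
The maximum in \eqref{eq:upper} is at most $\frac14(\sigma_+-2)k^2+O(k)$.
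Likewise the minimum in \eqref{eq:lower} is at least
$-\frac14(\sigma_--2)k^2-O(k)$. Therefore
\begin{equation}\label{eq:window}
 d_+(C_k)\le\tfrac14(\sigma_+-4)k^2+O(k),\qquad
 d_-(C_k)\ge\tfrac14(4-\sigma_-)k^2-O(k).
\end{equation}
If $C_k\ne0$ for infinitely many $k$, then $\sigma_+-4\ge4-\sigma_-$, which is
\eqref{eq:gap}. If the expansion terminates, then $1/D_K$ is a polynomial by
\eqref{eq:MMR}, so $D_K=1$.

By \eqref{eq:gap}, one of $\sigma_\pm$ is at least $4$. If both exceed $2$,
then $s_+-s_-\ge8$. If one of them equals $2$, then $s_+\ge6$ or $s_-\le-6$.
This proves the last assertion.
\end{proof}

Write $\spn=d_+-d_-$, and let $c(K)$ be the crossing number.

\begin{corollary}\label{cor:span}
If $\Delta_K\ne1$, then $\limsup_n\spn(J_{K,n})/n^2\ge1$. Consequently
$c(K'\#K)\ge c(K')+2$ for every adequate knot $K'$.
\end{corollary}

\begin{proof}
The connected sum of $K$ with its mirror image has Alexander polynomial
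$\Delta_K^2\ne1$ and colored Jones polynomials $J_n(q)J_n(q^{-1})$. Its extreme
slopes are $\pm4\limsup_n\spn(J_{K,n})/n^2$, so the first assertion follows from
\eqref{eq:gap}. For any knot $K'$ one has
$\spn(J_{K',n})\le\frac12c(K')n^2+O(n)$, with equality when $K'$ is adequate
\cite[\S2]{Le}. Spans add under connected sum, which gives the second assertion.
\end{proof}

\subsection{The critical generating function}

\begin{lemma}\label{lem:rational}
Let $u_k\in\Z[t^{\pm1}]$ satisfy a nonzero linear recursion whose coefficients
are Laurent polynomials in $t$ and $t^k$. Suppose that all exponents of $u_k$
lie in $[-c(k+1),c(k+1)]$ for a constant $c$. Then $H(\xi)=\sum_ku_k\xi^k$ is a
rational function of $\xi$ over $\Q(t)$.
\end{lemma}

\begin{proof}
Write the recursion as
$\sum_{j=0}^d\sum_{l=0}^er_{jl}(t)t^{lk}u_{k+j}=0$, with some $r_{j0}\ne0$.
Multiplying by $\xi^{k+d}$ and summing gives
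\[
 A_0(\xi)H(\xi)=A(\xi)-\sum_{l=1}^eA_l(\xi)H(t^l\xi),\qquad
 A_l(\xi)=\sum_jr_{jl}t^{-lj}\xi^{d-j}.
\]
Here $A_0\ne0$, and the polynomial $A$ accounts for the initial terms.

Let $\mathcal F_s$ be the set of series $\sum_kh_k\xi^k$ over $\Q[t^{\pm1}]$
with $d_-(h_k)\ge sk-O(1)$. It is a module over $\Q[t^{\pm1}][\xi]$ and contains
the polynomials. The substitution $\xi\mapsto t^l\xi$ maps $\mathcal F_s$ into
$\mathcal F_{s+l}$. Put $\Pi_j(\xi)=\prod_{i=0}^{j-1}A_0(t^i\xi)$. We claim that
$\Pi_jH\in\mathcal F_{j-c}$.

This holds for $j=0$. Assume it up to $j$, and write
\[
 \Pi_{j+1}(\xi)H(\xi)=\Pi_j(t\xi)\Big(A(\xi)-\sum_{l\ge1}A_l(\xi)H(t^l\xi)\Big).
\]
For $1\le l\le j+1$, the polynomial $\Pi_j(t\xi)$ is divisible by
$\Pi_{j+1-l}(t^l\xi)$. The $l$th term therefore lies in $\mathcal F_{j+1-c}$ by
induction. For $l>j+1$ it lies in
$\mathcal F_{l-c}\subset\mathcal F_{j+1-c}$. This proves the claim.

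Now take $j>2c$. The $k$th coefficient of $\Pi_jH$ has $d_-\ge(j-c)k-O(1)$ and
$d_+\le ck+O(1)$. It vanishes for large $k$, so $\Pi_jH$ is a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
Put $a=(\sigma_+-4)/4=(4-\sigma_-)/4$. Choose a positive integer $N$ with
$Na\in\Z$, and set
\[
 q=t^N,\qquad u_k=t^{-Nak^2}C_k(t^N),\qquad H(t,\xi)=\sum_ku_k\xi^k .
\]
The sequence $(C_k)$ is $q$-holonomic \cite{GL05}, so $(u_k)$ satisfies a
recursion as in Lemma~\ref{lem:rational}. The degree hypothesis of that lemma
is \eqref{eq:window}. Hence $H=G/\Gamma$, with $G,\Gamma\in\Q(t)[\xi]$ coprime
and $\Gamma(t,0)=1$.

By Fatou's lemma over the principal ideal domain $\Q[t^{\pm1}]$, both $G$ and
$\Gamma$ have coefficients in $\Q[t^{\pm1}]$. For $t\in\C^\times$ we may thus
write $\Gamma(t,\xi)=\prod_i(1-\lambda_i(t)\xi)$, where the multiset of the
$\lambda_i(t)$ varies continuously. Outside finitely many values of $t$, the
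polynomials $G(t,\cdot)$ and $\Gamma(t,\cdot)$ remain coprime.

Let $p$ be a large prime and $t_p=e^{2\pi i/p}$, so that $t_p^N$ has order $p$.
The factor $t_p^{-Nak^2}$ depends only on $k$ modulo $p$. By
Proposition~\ref{prop:roots}, the product $D_K(\xi^p)H(t_p,\xi)$ is a polynomial.
Hence, for each nonzero $\lambda_i(t_p)$, the number $\lambda_i(t_p)^{-p}$ is a
root of $D_K$. Letting $p\to\infty$ shows that every $\lambda_i(1)$ has modulus
zero or one.

By \eqref{eq:MMR} we have $H(1,\xi)=1/D_K(\xi)$, so $D_K$ divides
$\Gamma(1,\cdot)$. Thus all roots of $D_K$ lie on the unit circle. Their
inverses are algebraic integers, because $D_K(0)=1$, and Kronecker's theorem
finishes the proof.
\end{proof}

\subsection{The trefoil and the figure-eight knot}

\begin{proof}[Proof of Theorem B(ii) and (iii)]
Under the hypothesis of (ii), the expression in braces in \eqref{eq:upper} is at
most $r(r+1)/2$. Hence $d_+(C_k)\le0$, and in the same way $d_-(C_k)\ge0$.

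Under the hypothesis of (iii), the expression in braces in \eqref{eq:upper} is
at most $r^2+r-1$, and the one in \eqref{eq:lower} is at least $-1$. Hence
$d_+(C_k)\le k(k+3)/2\le d_-(C_k)$. In both cases, therefore,
\[
 C_k=c_k\,q^{\nu k(k+3)/2},\qquad c_k\in\Z,
\]
where $\nu=0$ in (ii) and $\nu=1$ in (iii).

Write $D=D_K$ and $\eta=(-1)^\nu$. By \eqref{eq:MMR},
\[
 \frac1{D(z)}=\sum_kc_kz^k=E(z^2)+zO(z^2)
\]
for power series $E$ and $O$. Moreover
$C_k(-1)=\eta^{\lfloor k/2\rfloor}c_k$. Proposition~\ref{prop:roots} with $p=2$
says that $D(Z)E(\eta Z)$ and $D(Z)O(\eta Z)$ are polynomials. It follows that
$D(z)$ divides $D(\eta z^2)$. The roots of $D$ thus form a finite set of nonzero
numbers that is stable under $z\mapsto\eta z^2$, so they have modulus one.

Let $D=1+a_1z+\dots+a_gz^g$ with $a_g\ne0$. The location of the roots gives
$|a_1|\le g$ and $|D(-4)|\ge3^g$. The classical identity
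$J_2(-1)=\Delta_K(-1)$ reads
\[
 1-4a_1=1+4c_1=D(-4).
\]
Hence $3^g\le4g+1$, so $g\le2$. For $g=2$ the same identity would give $a_2=0$.
If $g=1$, the root of $D$ is fixed by $z\mapsto\eta z^2$, so $D=1-\eta z$ and
$c_k=\eta^k$. These are the coefficients of the figure-eight knot in (ii) and of
the trefoil in (iii). If $g=0$, then $c_k=0$ for $k\ge1$ and $J_n=1$ for all
$n$. In (iii) this is excluded by $d_-(J_2)\ge1$.
\end{proof}

\section{Monic recursions for the colored invariants}\label{sec:monic}

This section proves Theorem~C. The first two parts come from a pole that moves
under the shift. The third comes from the symmetry of the Newton expansion at
roots of unity.

\subsection{Connected sums and cables}

We identify two sequences in $\Q(q)$ if they agree for large $n$. They then form
a vector space over $\Q(q)(x)$, where $x$ acts by $q^n$. Let $L$ be the shift
$n\mapsto n+1$, and put $\cR=\Q(q)[x^{\pm1}]$.

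\begin{lemma}\label{lem:noetherian}
A sequence is weakly monic if and only if it belongs to a finitely generated
$\cR$-module that is stable under $L$.
\end{lemma}

\begin{proof}
If \eqref{eq:monic} holds, take the module generated by $h,\dots,L^{d-1}h$.
Conversely, $\cR$ is Noetherian, so the chain of submodules
$\sum_{j<d}\cR L^jh$ stabilizes.
\end{proof}

Let $K^{(r,2)}$ be the $(r,2)$-cable of $K$, with $r$ odd. The cabling formula
\cite{Morton} says that $g_n=(1-q^n)J_{K^{(r,2)},n}$ satisfies
\begin{equation}\label{eq:cable}
 g_{n+1}+q^{rn+(r+1)/2}g_n=q^{(r-1)n/2}(1-q^{2n+1})J_{K,2n+1}.
\end{equation}
Put $f_n=(1-q^n)J_{T_1,n}$. Taking $r=3$ and the unknot in \eqref{eq:cable}
gives $Lf=-q^2x^3f+x(1-qx^2)$. Hence, for $j\ge0$,
\begin{equation}\label{eq:trefoil}
 L^jf=\alpha_jf+\beta_j,\qquad \alpha_j\in q^{\Z}(-x^3)^j,\quad\beta_j\in\cR .
\end{equation}
We have $d_+(f_n)=\frac32n^2+O(n)$, whereas a nonzero element of $\Q(q)(x)$ has
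degree $O(n)$ at $x=q^n$. The powers $1,f,f^2,\dots$ are therefore linearly
independent over $\Q(q)(x)$. The same holds for the powers of the sequence
$\varphi_n=f_{2n+1}$.

\begin{proof}[Proof of Theorem C(i) and (ii)]
Colored Jones polynomials multiply under connected sum, so the sequence in (i)
is $h=(1-x)^{m-s}f^s$. If $m\ge s$, it lies in the $\cR$-module generated by
$1,f,\dots,f^s$. This module is stable under $L$ by \eqref{eq:trefoil}, so $h$
is weakly monic.

Suppose that $m<s$. The sequence $L^jh$ is a polynomial in $f$, and its
coefficient of $f^s$ is $\alpha_j^s(1-q^jx)^{m-s}$. This has a pole at
$x=q^{-d}$ exactly when $j=d$. Hence $L^dh$ is not an $\cR$-linear combination
of $h,\dots,L^{d-1}h$, which proves (i).

In (ii) we may assume $m\ge1$, by Lemma~\ref{lem:noetherian}. Suppose that
$h=(1-x)^{m-1}g$ is weakly monic, with $g$ as in \eqref{eq:cable} for the
companion $T_2$. By the same lemma, so is
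\[
 h'=(1-x)^{m-1}Lh+q^{(r+1)/2}x^r(1-qx)^{m-1}h
   =\frac{x^{(r-1)/2}\big((1-x)(1-qx)\big)^{m-1}}{1-qx^2}\,\varphi^2 .
\]
By \eqref{eq:trefoil}, $L^j\varphi$ is a signed monomial times $\varphi$, plus
an element of $\cR$. The coefficient of $\varphi^2$ in $L^jh'$ thus has reduced
denominator $1-q^{2j+1}x^2$, since this polynomial is coprime to every $1-q^ix$.
These denominators are pairwise coprime. As before, $L^dh'$ is not an
$\cR$-linear combination of the earlier shifts, a contradiction.
\end{proof}

\subsection{The Kashaev invariant}

\begin{proof}[Proof of Theorem C(iii)]
Suppose that $h_n=J_n$ satisfies \eqref{eq:monic} with $a_j\in\cR$. Put
\[
 R(q)=\sum_{j=0}^{d-1}a_j(q,q^{-d})J_{d-j}(q)\in\Q(q).
\]
Let $\zeta=e^{2\pi i/N}$, with $N$ so large that no $a_j$ has a pole at
$q=\zeta$. Evaluate \eqref{eq:monic} at $q=\zeta$, taking for $n+d$ a large
multiple of $N$. By Lemma~\ref{lem:periodic} we obtain
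$\langle K\rangle_N=R(\zeta)$.

If $N=p$ is prime, then $\langle K\rangle_p\equiv J_p(1)=1$ modulo $1-\zeta$. In
particular $R\ne0$. For all large $p$, the $(1-\zeta)$-adic valuation of
$R(\zeta)$ equals the order of $R$ at $q=1$. This order is therefore zero, and
$R(1)\equiv1$ modulo every large prime. Thus $R(1)=1$ and
$\langle K\rangle_N\to1$.
\end{proof}

\section{The classical limit of the Newton transform}\label{sec:classical}

We now convert a recursion for $(C_k)$ into a recursion for the colored
invariants, keeping track of its value at $q=1$. This gives a criterion for
monicity in terms of the classical curve (Theorem~\ref{thm:criterion}), which we
then apply to two knots.

\subsection{Transport of operators}

Put $\Lambda=\Q[q^{\pm1}]$, and let $\cT$ be the $\Lambda$-algebra generated by
$x^{\pm1}$ and $L^{\pm1}$ with $Lx=qxL$. It acts on sequences $\Z\to\Lambda$ as
in Section~\ref{sec:monic}. Let $\epsilon\colon\cT\to\Q[x^{\pm1},L^{\pm1}]$ be
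the specialization $q=1$. Define
\[
 b_k(x)=(1-x)B_k(x+x^{-1})=x^{-k}\prod_{j=-k}^k(1-q^jx).
\]
For a sequence $c=(c_k)_{k\ge0}$ in $\Lambda$, put
\[
 (\cN c)_n=\sum_{k\ge0}c_kb_k(q^n),\qquad n\in\Z .
\]
Only the terms with $k<|n|$ can be nonzero. For the sequence $C$ of Newton
coefficients, $(\cN C)_n=(1-q^n)J_{|n|}$ when $n\ne0$, and $(\cN C)_0=0$.

On the coefficient side we use the operators
\[
 (yc)_k=q^kc_k,\qquad (Sc)_k=c_{k-1},\qquad \Xi=S+qy+q^{-1}y^{-1},
\]
with the convention $c_{-1}=0$.

\begin{lemma}\label{lem:intertwine}
For every $c$,
\[
 \cN(\Xi c)=(x+x^{-1})\cN c,\qquad
 (x^{-1}L+q)\,\cN(yc)=(x^{-1}+L)\,\cN c .
\]
\end{lemma}

\begin{proof}
The first identity follows from $XB_k=B_{k+1}+X_{k+1}B_k$. For the second, the
product formula for $b_k$ gives $(q^k-x)b_k(qx)=(1-q^{k+1}x)b_k(x)$, that is,
\[
 q^k\big(b_k(qx)+qx\,b_k(x)\big)=b_k(x)+x\,b_k(qx).
\]
Multiply by $x^{-1}c_k$ and sum over $k$.
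\end{proof}

At $q=1$, the operators $y$ and $S$ thus correspond to the rational functions
\begin{equation}\label{eq:change}
 \bar y=\frac{1+xL}{x+L},\qquad \bar S=x+x^{-1}-\bar y-\bar y^{-1}.
\end{equation}
Put $u=x^{-1}L$, and let $\cU\subset\cT$ be the set of finite products of the
commuting elements $u+q^j$, $j\in\Z$.

\begin{lemma}\label{lem:transport}
Let $W$ be a noncommutative polynomial over $\Lambda$ in two letters, and let
$\bar W$ be its commutative specialization at $q=1$. There are $U\in\cU$ and
$R\in\cT$ such that, for every $c$,
\[
 U\,\cN\big(W(y,\Xi)c\big)=R\,\cN c,\qquad
 \epsilon(R)=\epsilon(U)\,\bar W(\bar y,x+x^{-1}).
\]
\end{lemma}

\begin{proof}
The assertion holds for $W=1$. It is preserved by $\Lambda$-linear combinations,
because two elements of $\cU$ have their product as a common left multiple.

Suppose that it holds for $W$, with operators $U$ and $R$. By
Lemma~\ref{lem:intertwine} it holds for $W\Xi$, with $U$ and $R(x+x^{-1})$.

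It remains to treat $Wy$. Every monomial $\mu$ in $x^{\pm1},L^{\pm1}$ satisfies
$u\mu=q^e\mu u$ for some integer $e$, and then
\[
 (u+q^{e+1})\mu=q^e\mu(u+q).
\]
Let $U'\in\cU$ be the product of the factors $u+q^{e+1}$ over the monomials of
$R$. Then $U'R=R'(u+q)$ for some $R'\in\cT$, and Lemma~\ref{lem:intertwine} gives
\[
 U'U\,\cN(Wyc)=U'R\,\cN(yc)=R'(x^{-1}+L)\,\cN c .
\]
Finally, $\epsilon\big(R'(x^{-1}+L)\big)=\epsilon(U')\epsilon(R)\,\bar y$, as
required.
\end{proof}

Call an irreducible curve $Y\subset(\C^\times)^2$ \emph{characteristic} for $K$
if $\epsilon(P)$ vanishes on $Y$ for every $P\in\cT$ with $P\,\cN C=0$.

\begin{theorem}\label{thm:criterion}
Suppose that $(C_k)$ is monic, and let $Y$ be a characteristic curve other than
$\{L=1\}$. Then every point $(x_0,L_0)\in Y$ with $x_0=\pm1$ satisfies
$L_0=-x_0$.
\end{theorem}

\begin{proof}
A monic recursion gives an operator $P=1+\sum_{j=1}^dp_j(q,y)S^j$, with
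$p_j\in\Lambda[y^{\pm1}]$, such that $PC$ has finite support. For large $N$, the
operator $y^NP$ is a polynomial in $y$ and $yS$. Since $yS=y\Xi-qy^2-q^{-1}$, we
can write $y^NP=W(y,\Xi)$, where
\[
 \bar W(\bar y,x+x^{-1})=\bar y^N\Big(1+\sum_{j=1}^dp_j(1,\bar y)\bar S^j\Big).
\]

Take $U$ and $R$ from Lemma~\ref{lem:transport}. Since $y^NPC$ has finite
support, the sequence $R\,\cN C=U\,\cN(y^NPC)$ is a Laurent polynomial in $x$
evaluated at $q^n$. It is annihilated by a finite product $\Pi$ of operators
$L-q^j$. Hence $\epsilon(\Pi R)$ vanishes on $Y$. For some integers
$e,e'\ge0$,
\[
 \epsilon(\Pi R)=(L-1)^e\,(1+L/x)^{e'}\,\bar y^N
   \Big(1+\sum_{j=1}^dp_j(1,\bar y)\bar S^j\Big).
\]

Suppose that $Y$ contains a point with $x_0=\pm1$ and $L_0\ne-x_0$. At this
point $x+L\ne0$, and the functions \eqref{eq:change} are regular, with
$\bar y=x_0$ and $\bar S=0$. None of the first three factors above vanishes
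identically on $Y$, so the last one does. But its value at $(x_0,L_0)$ is one.
\end{proof}

\subsection{Two knots}

\begin{proof}[Proof of Theorem D]
For each knot we find a characteristic curve through $(1,1)$ other than
$\{L=1\}$. Theorem~\ref{thm:criterion} then applies.

For the granny knot, $\cN C=f^2/(1-x)$ at positive colors. Let
$P=\sum_jp_j(q,x)L^j$ annihilate $\cN C$. After multiplying on the left by a
power of $L$, we may assume that only $j\ge0$ occur. By \eqref{eq:trefoil} and
the independence of $1,f,f^2$,
\[
 \sum_j\frac{p_j(q,x)\,\alpha_j^2}{1-q^jx}=0 .
\]
Setting $q=1$ gives $\sum_jp_j(1,x)x^{6j}=0$. Thus the curve $L=x^6$ is
characteristic, and it contains $(1,1)$.

For $P(-2,3,7)$, the nonabelian factor of the $A$-polynomial \cite{CCGLS}, in
the variable $x=M^2$, is
\begin{align*}
 A(x,L)={}&-1+(x^8-2x^9+x^{10})L+(2x^{18}+x^{19})L^2\\
          &-(x^{36}+2x^{37})L^4-(x^{45}-2x^{46}+x^{47})L^5+x^{55}L^6 ,
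\end{align*}
up to the substitution $L\mapsto L^{-1}$, which depends on orientation
conventions and fixes $(1,1)$. We have $A(1,L)=(L^2-1)^3$ and $A(x,1)\ne0$.
Hence $\{A=0\}$ has an irreducible component $Y$ through $(1,1)$, and $Y$ is
neither $\{L=1\}$ nor $\{x=1\}$.

L\^e and Tran proved the AJ conjecture for the $(-2,3,6n\pm1)$-pretzel knots
\cite{LT}. For our knot it says that the minimal recursion operator $\alpha$ of
the unreduced colored Jones function specializes to $(L-1)A$, up to a nonzero
factor depending only on $M$. Their coefficient ring contains $t=q^{1/4}$ and
$M=q^{n/2}$, and their specialization is $t=-1$. The unreduced function differs
from $\cN C$ by the factor $M$ and a constant. Conjugation by $M$ does not
change the specialization of an operator.

After this conjugation, an annihilator $P$ of $\cN C$ therefore satisfies
$\gamma P=Q\alpha$, where $\gamma\ne0$ is a Laurent polynomial in $t,M$ and $Q$
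is an operator with Laurent polynomial coefficients. If $\gamma$ vanishes at
$t=-1$, then so does $Q$, and we cancel a factor $t+1$. We may thus assume that
$\gamma$ has nonzero specialization. It follows that $A$ divides the product of
$\epsilon(P)$ with a nonzero polynomial in $M$. Since $x$ is not constant on
$Y$, the polynomial $\epsilon(P)$ vanishes on $Y$. Hence $Y$ is characteristic.
\end{proof}

\section*{Declaration of AI Use}
This paper, including its proofs, was written by the AI model Claude.

\end{document}
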